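\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{generalass}[subsection]{General assumption}

\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}
\newcommand{\bM}{\mathbf M}
\newcommand{\bD}{\mathbf D}
\newcommand{\bC}{\mathbf C}
\newcommand{\bU}{\mathbf U}
\newcommand{\bH}{\mathbf H}
\newcommand{\wbN}{\widehat{\mathbf N}}
\newcommand{\wF}{\widehat F}
\newcommand{\wh}{\widehat h}
\newcommand{\wn}{\widehat n}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Irr}{\operatorname{Irr}}
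\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\NNN}{\operatorname{N}}
\newcommand{\Cent}{\operatorname{C}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}

\begin{document}

\title{Regular Sylow $d$-tori and monomial symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sp\"ath's theorem that the irreducible characters of an abelian centraliser of a Sylow $d$-torus in a classical group extend to their inertia groups in the normaliser of that torus. The proof does not depend on the type of the group or on $d$, and it applies to every $F$-stable maximal torus of a connected reductive group with Frobenius endomorphism $F$. The character is pulled back to a group of monomial symplectic matrices indexed by the roots, where the transfer provides an extension.
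\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite group, $\ell$ a prime and $P$ a Sylow $\ell$-subgroup of $H$. The McKay conjecture asserts that $H$ and $\NNN_H(P)$ have equally many irreducible characters of degree prime to $\ell$. Isaacs, Malle and Navarro reduced it in \cite{IMN} to a condition on simple groups, and Cabanes and Sp\"ath completed the verification of that condition in \cite{CS24}.

For groups of Lie type and primes other than the defining characteristic, Malle showed in \cite{Ma} that, with few exceptions, one can work with the normaliser $N$ of a Sylow $d$-torus in the sense of \cite{BM}. To describe $\Irr(N)$ one has to know that the characters of the centraliser of this torus extend to their inertia groups in $N$. Our aim is a simple proof of the following result of this kind.

\begin{thm}[{Sp\"ath, \cite[Theorem 1.1]{Sp10a}}]\label{ThmA}
Suppose that $\bG$ is a simple simply-connected algebraic group of classical type, that $F$ is the Frobenius endomorphism of an $\FF_q$-structure on $\bG$, and that $\bG^F$ is not of type ${}^3\mathsf D_4$. For a Sylow $d$-torus $\bS$ of $(\bG,F)$ put $L:=\Cent_{\bG^F}(\bS)$ and $N:=\NNN_{\bG^F}(\bS)$. If $L$ is abelian, then each $\la\in\Irr(L)$ has an extension to its inertia group $\I_N(\la)$.
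\end{thm}

The proof in \cite{Sp10a} uses the list of regular numbers, good roots in braid groups and equivariant extension maps for groups close to wreath products. It treats the types $\mathsf C$, $\mathsf A$, ${}^2\mathsf A$, $\mathsf B$, $\mathsf D$ and ${}^2\mathsf D$ one after another. Exceptional groups are covered by \cite{Sp09} and non-abelian $L$ by \cite{Sp10b}. The later refinements that take automorphisms into account, for instance \cite{CS17,CS19,CS24}, also proceed type by type.

No distinction of types is needed once the statement is made more general.

\begin{thm}\label{ThmB}
Let $\bG$ be a connected reductive group, $F$ the Frobenius endomorphism of an $\FF_q$-structure on $\bG$, and $\bT'$ any $F$-stable maximal torus of $\bG$. Then each $\la\in\Irr(\bT'^F)$ has an extension to its inertia group in $\NNN_\bG(\bT')^F$.
\end{thm}

Theorem \ref{ThmA} follows in a few lines, for all types. So does the usual description of $\Irr(N)$.

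\begin{cor}\label{CorC}
In the situation of Theorem \ref{ThmA} let $\la$ run through representatives of the $N$-orbits on $\Irr(L)$, and fix for each an extension $\widetilde\la$ to $\I_N(\la)$. Then the induced characters $(\widetilde\la\eta)^N$ with $\eta\in\Irr(\I_N(\la)/L)$ are the irreducible characters of $N$, each occurring once.
\end{cor}

The idea is to give every positive root a coordinate of its own. The Weyl group then acts by signed permutations of the coordinates, and the normaliser of the torus receives a morphism from a group of monomial symplectic matrices. After pulling back along this morphism we only have to look at one orbit of the Frobenius endomorphism on the pairs of opposite roots. Apart from basic structure theory we use Tits' relations in the normaliser and the theorem of Lang. We do not address non-abelian $L$, equivariance under automorphisms, or the application to the McKay conjecture made in \cite{Sp10a}.

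Some cases of Theorem \ref{ThmB} are known beyond those above. For maximally split tori it follows from work of Lusztig \cite[Theorem 8.6]{Lu} and Geck \cite{Ge} in Harish-Chandra theory, and for non-singular characters of elliptic tori it is proved by Kaletha in \cite[Section 2]{Ka}. We know of no earlier statement of the general case.

The ingredients have the following sources. That the normaliser of a torus is obtained along the coroots from an extension with one coordinate for each reflection goes back to Tits \cite{Ti} and is developed by Dwyer and Wilkerson in \cite[Sections 3--5]{DW}. The corresponding cocycle appears in \cite[Lemma 2.1.A]{LS}. Proposition \ref{morphism} is a matrix form of this fact that keeps track of $F$. A cohomological calculation with this cocycle in the presence of a Frobenius element is made in \cite[Lemma B.1]{LLC} for the local Langlands correspondence; we do not use it and have not determined how much of Theorem \ref{ThmB} it would yield. Lemma \ref{descent} is a variant of a reduction in \cite[Section 4]{Sp09}. The transfer in Proposition \ref{monomial} is the standard tool for extending linear characters to wreath products, and it takes the place of \cite[Section 5]{Sp10a}.

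Section \ref{sec_not} fixes the notation. In Section \ref{sec_mon} we solve the extension problem for monomial symplectic groups, and in Section \ref{sec_constr} we construct the morphism. Theorem \ref{ThmB} is proved in Section \ref{sec_tori}, and Theorem \ref{ThmA} and its corollary in Section \ref{sec_sylow}.

\section{Notation and standard facts}\label{sec_not}

In this section we collect what we need about reductive groups and prove a lemma on characters. Throughout, $k$ is an algebraic closure of $\FF_q$, and $\bG$ and $F$ are as in Theorem \ref{ThmB}.

The theorem of Lang \cite[4.4.17]{Spr} states that $h\mapsto h^{-1}F'(h)$ is surjective on a connected group $\bH$ with Frobenius endomorphism $F'$. Hence, if $F'$ extends to an endomorphism of a group containing $\bH$, every $F'$-stable coset $x\bH$ contains a fixed point.

\begin{notation}\label{setting}
We fix an $F$-stable maximal torus $\bT$ inside an $F$-stable Borel subgroup of $\bG$. Let $R\supseteq R^+\supseteq\Delta$ be the associated sets of roots, positive roots and simple roots. Put $\bN:=\NNN_\bG(\bT)$ and regard $W:=\bN/\bT$ as a group of permutations of $R$. For $\beta\in R$ we write $s_\beta$ for the reflection, $\bX_\beta$ for the root subgroup and $h_\beta:k^*\to\bT$ for the coroot, so that $h_{-\beta}(t)=h_\beta(t)^{-1}$.

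There is an automorphism $\gamma$ of $R$ stabilising $\Delta$ with $F(\bX_\beta)=\bX_{\gamma(\beta)}$. For $\al\in\Delta$ we choose parametrisations $x_\al:k\to\bX_\al$ with $F(x_\al(t))=x_{\gamma(\al)}(t^q)$. Let $n_\al$ be the unique element of $x_\al(1)\bX_{-\al}x_\al(1)$ that represents $s_\al$. The $n_\al$ satisfy the braid relations. So $n_w:=n_{\al_1}\cdots n_{\al_r}$ is independent of the reduced expression $w=s_{\al_1}\cdots s_{\al_r}$. For $w\in W$, $\al\in\Delta$, $\beta\in R$ and $t\in k^*$ we have
\begin{align}
&n_w\,h_\beta(t)\,n_w^{-1}=h_{w(\beta)}(t),\label{R1}\\
&n_\al^2=h_\al(-1),\label{R2}\\
&n_wn_\al=n_{ws_\al}\quad\text{if }w(\al)\in R^+,\label{R3}\\
&F(h_\beta(t))=h_{\gamma(\beta)}(t^q)\quad\text{and}\quad F(n_\al)=n_{\gamma(\al)}.\label{R4}
\end{align}
See \cite{Ti} or \cite[8.1.4, 9.3.2, 9.3.3]{Spr}. The last equation follows from the uniqueness of $n_\al$.
\end{notation}

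As usual we exchange an arbitrary torus for a twist of $F$.

\begin{rem}\label{twist}
For $w\in W$ put $F_w(x):=n_wF(x)n_w^{-1}$. Let $\bT'=g\bT g^{-1}$ be $F$-stable. Then $g^{-1}F(g)=tn_w$ for some $t\in\bT$ and $w\in W$. Replacing $g$ by $gs$ with $s\in\bT$ replaces $t$ by $ts^{-1}F_w(s)$, so by the theorem of Lang we may assume $t=1$. Then $F(gxg^{-1})=gF_w(x)g^{-1}$ for all $x\in\bG$. Hence conjugation by $g$ carries $\bT^{F_w}\lhd\bN^{F_w}$ onto $\bT'^F\lhd\NNN_\bG(\bT')^F$.
\end{rem}

\begin{defi}
Following \cite{Sp09,Sp10a} we say that \emph{maximal extensibility} holds for a pair of finite groups $T\lhd N$ if each $\la\in\Irr(T)$ extends to $\I_N(\la)$.
\end{defi}

\begin{lem}\label{descent}
Let $T$ be an abelian normal subgroup of a finite group $N$, and let $\pi:A\to N$ be a morphism of finite groups with $N=T\pi(A)$. If maximal extensibility holds for $\pi^{-1}(T)\lhd A$, then it holds for $T\lhd N$.
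\end{lem}

\begin{proof}
Let $\la\in\Irr(T)$ and $J:=\pi^{-1}(\I_N(\la))$, so that $\I_N(\la)=T\pi(J)$. The linear character $\la\circ\pi$ of $\pi^{-1}(T)$ is $J$-invariant. By assumption it extends to a linear character $\mu$ of $J$.

Let $J$ act on $T$ via $\pi$. Since $\la$ is $J$-invariant, $(t,a)\mapsto\la(t)\mu(a)$ is a linear character of $T\rtimes J$. The epimorphism $T\rtimes J\to\I_N(\la)$, $(t,a)\mapsto t\pi(a)$, has as kernel the pairs $(\pi(a)^{-1},a)$ with $a\in\pi^{-1}(T)$, and our character is trivial on these. It therefore defines a character of $\I_N(\la)$ extending $\la$.
\end{proof}

\section{Maximal extensibility for monomial symplectic groups}\label{sec_mon}

This section is linear algebra and does not involve $\bG$. Its result is Proposition \ref{monomial}.

\begin{generalass}\label{ass}
Let $\Omega$ be a finite set with a fixed-point-free involution $\al\mapsto-\al$, denoted by $-1$. Let $E=\bigoplus_{\al\in\Omega}E_\al$ be a direct sum of lines over $k$, with an alternating form such that $(E_\al,E_\beta)\neq0$ exactly when $\beta=-\al$. Let $\varphi:E\to E$ be an additive bijection that permutes the lines $E_\al$ and satisfies
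\[
\varphi(cu)=c^q\varphi(u),\qquad(\varphi(u),\varphi(v))=(u,v)^q\qquad(c\in k,\ u,v\in E).
\]
\end{generalass}

Let $\bM$ be the group of elements of $\Sp(E)$ that permute the lines $E_\al$. Let $\rho:\bM\to\Sym(\Omega)$ be its action on them and $\bD:=\ker(\rho)$, a torus. We write $\sigma$ for the permutation of $\Omega$ induced by $\varphi$. If $z\in\bD$ acts on $E_\al$ by the scalar $t$, then $\varphi z\varphi^{-1}$ acts on $E_{\sigma(\al)}$ by $t^q$. So conjugation by $\varphi$ is a Frobenius endomorphism of $\bD$, and
\[
D:=\Cent_\bD(\varphi)\lhd M:=\Cent_\bM(\varphi)
\]
are finite groups.

Both $\sigma$ and the elements of $\rho(\bM)$ commute with $-1$, because $\varphi$ and $\bM$ preserve orthogonality. Hence $C:=\langle\sigma,-1\rangle\leq\Sym(\Omega)$ is abelian and is centralised by $\rho(M)$.

\begin{lem}\label{transitive}
If $C$ is transitive on $\Omega$, then maximal extensibility holds for $D\lhd M$.
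\end{lem}

\begin{proof}
Characters of subgroups of an abelian group always extend. By Lemma \ref{descent}, applied to the inclusion, it thus suffices to find an abelian subgroup $A\leq M$ with $M=DA$.

A transitive abelian permutation group is its own centraliser in the symmetric group, so $\rho(M)\leq C$. If $\sigma$ is transitive, the same fact gives $C=\langle\sigma\rangle$. Then $M/D$ is cyclic and a cyclic $A$ will do.

Otherwise $\sigma$ has two orbits, interchanged by $-1$, say of length $r$. Fix $\al\in\Omega$ and $0\neq u\in E_\al$. Then $\varphi^r(u)=cu$ for some $c\in k^*$. After multiplying $u$ by a solution $t$ of $t^{q^r-1}c=1$ we have $\varphi^r(u)=u$. Let $v\in E_{-\al}$ be the unique vector with $(u,v)=1$. Since $(u,\varphi^r(v))=(\varphi^r(u),\varphi^r(v))=1$, also $\varphi^r(v)=v$.

The vectors $u_i:=\varphi^i(u)$ and $v_i:=\varphi^i(v)$ for $i\in\ZZ/r\ZZ$ form a symplectic basis of $E$ with one vector in each line. Define linear maps $a$ and $b$ by
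\[
a(u_i)=u_{i+1},\quad a(v_i)=v_{i+1},\qquad b(u_i)=v_i,\quad b(v_i)=-u_i.
\]
They lie in $\bM$, and evaluation on the basis shows that $a$, $b$ and $\varphi$ commute pairwise. As $\rho(a)=\sigma$ and $\rho(b)=-1$ generate $C$, we can take $A=\langle a,b\rangle$.
\end{proof}

\begin{prop}\label{monomial}
Under Assumption \ref{ass} maximal extensibility holds for $D\lhd M$.
\end{prop}

\begin{proof}
The space $E$ is the orthogonal sum of the spaces $E_O:=\bigoplus_{\al\in O}E_\al$, where $O$ runs through the $C$-orbits on $\Omega$. Each $E_O$ satisfies Assumption \ref{ass} with the restriction of $\varphi$, and so gives groups $D_O\lhd M_O$. We have $D=\prod_OD_O$ and write $z_O\in D_O\leq D$ for the components of $z\in D$. The group $M$ permutes the orbits $O$, and $(x^{-1}zx)_O=x^{-1}z_{xO}\,x$ for $x\in M$.

Let $\la\in\Irr(D)$ and $I:=\I_M(\la)$. Fix an orbit $O$ and let $I_O\geq D$ be its stabiliser in $I$. Restriction to $E_O$ maps $I_O$ into the inertia group of $\la|_{D_O}$ in $M_O$. By Lemma \ref{transitive} there is therefore a linear character $\mu_O$ of $I_O$ with
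\[
\mu_O(z)=\la(z_O)\qquad(z\in D).
\]

We compose $\mu_O$ with the transfer. Let $x_1,\dots,x_m$ represent the left cosets of $I_O$ in $I$. For $g\in I$ write $gx_i=x_{g(i)}g_i$ with $g_i\in I_O$, and put $\nu_O(g):=\prod_i\mu_O(g_i)$. Because $(gg')_i=g_{g'(i)}g'_i$, this is a linear character of $I$. For $z\in D$ we have $x_i^{-1}zx_i\in D\leq I_O$, and the $I$-invariance of $\la$ gives
\[
\nu_O(z)=\prod_{i=1}^m\la\big((x_i^{-1}zx_i)_O\big)=\prod_{i=1}^m\la(x_i^{-1}z_{x_iO}\,x_i)=\prod_{i=1}^m\la(z_{x_iO}).
\]
Here $x_iO$ runs exactly once through the $I$-orbit of $O$. Hence the product of the $\nu_O$, taken over one $O$ from each $I$-orbit, is an extension of $\la$ to $I$.
\end{proof}

\section{Construction of a morphism to the normaliser}\label{sec_constr}

We now take $\Omega=R$ and compare the group $\bM$ with $\bN$.

\begin{notation}
Let $E$ be the $k$-vector space with basis $(e_\beta)_{\beta\in R}$, and $E_\beta:=ke_\beta$. We equip it with the alternating form such that $(e_\beta,e_{-\beta})=1$ for $\beta\in R^+$ and $(e_\beta,e_{\beta'})=0$ for $\beta'\neq-\beta$. With $\bM$, $\rho$ and $\bD$ as in Section \ref{sec_mon} put $\wbN:=\rho^{-1}(W)$.

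For $\beta\in R$ and $t\in k^*$ let $\wh_\beta(t)\in\bD$ multiply $e_\beta$ by $t$, multiply $e_{-\beta}$ by $t^{-1}$ and fix the other basis vectors. For $w\in W$ define a linear map $\wn_w$ by
\[
\wn_w(e_\beta):=\begin{cases}-e_{w(\beta)}&\text{if }\beta\in R^+\text{ and }w(\beta)\notin R^+,\\ \phantom{-}e_{w(\beta)}&\text{otherwise,}\end{cases}
\]
and put $\wn_\al:=\wn_{s_\al}$ for $\al\in\Delta$. Finally let $\wF\big(\sum c_\beta e_\beta\big):=\sum c_\beta^q\,e_{\gamma(\beta)}$.
\end{notation}

The signs are chosen so that $(\wn_w(e_\beta),\wn_w(e_{-\beta}))=1$ for all $\beta\in R^+$. Thus $\wn_w\in\wbN$ and $\rho(\wn_w)=w$. As $\gamma$ stabilises $R^+$, the map $\wF$ has the properties required of $\varphi$ in Assumption \ref{ass}.

\begin{lem}\label{relations}
The relations \eqref{R1}--\eqref{R4} remain true if $h_\beta$, $n_w$ and $F$ are replaced by $\wh_\beta$, $\wn_w$ and conjugation by $\wF$.
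\end{lem}

\begin{proof}
Relation \eqref{R1} and the first part of \eqref{R4} are immediate. A simple reflection $s_\al$ changes the sign of no root other than $\pm\al$. Hence
\[
\wn_\al(e_\al)=-e_{-\al},\qquad\wn_\al(e_\beta)=e_{s_\al(\beta)}\quad(\beta\neq\al).
\]
This gives \eqref{R2} and, with $\gamma s_\al\gamma^{-1}=s_{\gamma(\al)}$, the second part of \eqref{R4}.

For \eqref{R3} assume $w(\al)\in R^+$. If $\beta\neq\pm\al$, then $\beta$ and $s_\al(\beta)$ have the same sign, so $\wn_w\wn_\al(e_\beta)=\wn_w(e_{s_\al(\beta)})=\wn_{ws_\al}(e_\beta)$. Moreover both $\wn_w\wn_\al$ and $\wn_{ws_\al}$ send $e_\al$ to $-e_{-w(\al)}$ and $e_{-\al}$ to $e_{w(\al)}$.
\end{proof}

\begin{prop}\label{morphism}
There is a group morphism $\pi:\wbN\to\bN$ with $\pi(\wn_w)=n_w$ for all $w\in W$ and $\pi^{-1}(\bT)=\bD$. The map $\wF$ normalises $\wbN$, and $\pi(\wF x\wF^{-1})=F(\pi(x))$ for all $x\in\wbN$.
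\end{prop}

\begin{proof}
The torus $\bD$ is the direct product of the groups $\wh_\beta(k^*)\cong k^*$ with $\beta\in R^+$. So there is a morphism $\pi:\bD\to\bT$ with $\pi(\wh_\beta(t))=h_\beta(t)$ for $\beta\in R^+$, and hence for all $\beta\in R$. Every element of $\wbN$ is uniquely of the form $z\wn_w$ with $z\in\bD$ and $w\in W$. We put $\pi(z\wn_w):=\pi(z)n_w$. Clearly $\pi^{-1}(\bT)=\bD$.

We now use \eqref{R1}--\eqref{R4} both in $\bN$ and, by Lemma \ref{relations}, in $\wbN$. Every element of $\wbN$ is a product of elements of $\bD$ and elements $\wn_\al$. So $\pi$ is a morphism once we know that
\[
\pi(xz)=\pi(x)\pi(z)\quad\text{and}\quad\pi(x\wn_\al)=\pi(x)n_\al\qquad(x\in\wbN,\ z\in\bD,\ \al\in\Delta).
\]
The first equation follows from \eqref{R1}. For the second let $w:=\rho(x)$. If $w(\al)\in R^+$, it follows from \eqref{R3}. Otherwise this case applies to $y:=x\wn_\al^{-1}$ and gives $\pi(x)=\pi(y)n_\al$. By \eqref{R2} we then get
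\[
\pi(x\wn_\al)=\pi(y\,\wh_\al(-1))=\pi(y)h_\al(-1)=\pi(y)n_\al^2=\pi(x)n_\al.
\]
The assertions on $\wF$ can be checked on the generators $\wh_\beta(t)$ and $\wn_\al$, where they are \eqref{R4}.
\end{proof}

\section{Application to maximal tori}\label{sec_tori}

It remains to pass to fixed points.

\begin{proof}[Proof of Theorem \ref{ThmB}]
By Remark \ref{twist} we have to prove maximal extensibility for $T:=\bT^{F_w}\lhd N:=\bN^{F_w}$, where $w\in W$. The map $\varphi:=\wn_w\wF$ satisfies Assumption \ref{ass}. By Proposition \ref{morphism} it normalises $\wbN$ and
\[
\pi(\varphi x\varphi^{-1})=F_w(\pi(x))\qquad(x\in\wbN).
\]
Let $D\lhd M$ be associated to $\varphi$ as in Section \ref{sec_mon}, and put $A:=M\cap\wbN$. Then $\pi$ restricts to a morphism $A\to N$, under which the preimage of $T$ is $A\cap\bD=D$.

We claim that $N=T\pi(A)$. Let $n\in N$. The preimage of $n\bT$ in $\wbN$ is a coset of $\bD$, and it is stable under conjugation by $\varphi$ because $n\bT$ is $F_w$-stable. As $\bD$ is connected, the theorem of Lang provides an element $y\in A$ in this coset. Then $n\pi(y)^{-1}\in\bT\cap N=T$, as claimed.

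By Proposition \ref{monomial} maximal extensibility holds for $D\lhd M$, and by restriction also for $D\lhd A$. Now Lemma \ref{descent} applies.
\end{proof}

\section{Application to Sylow tori}\label{sec_sylow}

The only property of a Sylow $d$-torus that we need is that it is an $F$-stable torus.

\begin{lem}\label{abelian}
Let $\bS$ be an $F$-stable torus of $\bG$ such that $\Cent_{\bG^F}(\bS)$ is abelian. Then $\Cent_\bG(\bS)$ is an $F$-stable maximal torus of $\bG$.
\end{lem}

\begin{proof}
The group $\bC:=\Cent_\bG(\bS)$ is $F$-stable, connected and reductive, and it contains a maximal torus of $\bG$, see \cite[7.6.4]{Spr}. Let $\bU$ and $\bU^-$ be the unipotent radicals of two opposite $F$-stable Borel subgroups of $\bC$, and let $p$ be the characteristic of $k$. Both $\bU^F$ and $(\bU^-)^F$ are Sylow $p$-subgroups of $\bC^F$, of order $q^{\dim\bU}$, see \cite[2.9]{Car}. They coincide because $\bC^F$ is abelian, and they intersect trivially. So $\dim\bU=0$ and $\bC$ is a torus.
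\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Lemma \ref{abelian} the group $\bT':=\Cent_\bG(\bS)$ is an $F$-stable maximal torus, and $L=\bT'^F$. An element normalising $\bS$ normalises its centraliser, so $N\leq\NNN_\bG(\bT')^F$. Given $\la\in\Irr(L)$, restrict the extension from Theorem \ref{ThmB} to $\I_N(\la)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorC}]
By Gallagher's theorem \cite[6.17]{Isa} the characters $\widetilde\la\eta$ are distinct and are exactly the irreducible characters of $\I_N(\la)$ above $\la$. By the Clifford correspondence \cite[6.11]{Isa} induction maps them bijectively onto the irreducible characters of $N$ above $\la$. Each irreducible character of $N$ lies above exactly one of the representatives $\la$.
\end{proof}

\end{document}
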